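\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}

\title[Pruning and $\beta$-coalescents via leaf insertion]{Pruning of
binary trees and the $\beta(3/2,1/2)$-coalescent: a proof via leaf insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abraham and Delmas showed that pruning a uniform binary tree with $n$
labelled leaves produces the $\beta(\frac32,\frac12)$-coalescent. We
derive their theorem from a single identity, which is trivial for a
group of one leaf and is preserved when a leaf is added to the group.
No tree enumeration formula and no Gamma function is needed. The same
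induction gives a short proof of their extension to stable
Galton-Watson trees.
\end{abstract}

\maketitle

\section{Introduction}

To each finite measure $\Lambda$ on $[0,1]$, Pitman \cite{p} and Sagitov
\cite{s} associate a partition-valued Markov process, the
$\Lambda$-coalescent. Its restriction to $\{1,\ldots,n\}$ starts from
the singletons and, while there are $b$ blocks, merges each group of
$k\ge 2$ of them at rate:
\begin{equation}\label{eq:rates}
\lambda_{b,k}=\int_0^1 u^{k-2}(1-u)^{b-k}\,\Lambda(du).
\end{equation}
We write $\lambda_b=\sum_{k=2}^b\binom{b}{k}\lambda_{b,k}$ for the total
rate. The survey \cite{b} gives a general account of these processes.

Several of them can be obtained by cutting down a random tree. This was
discovered by Goldschmidt and Martin \cite{gm} for the
Bolthausen-Sznitman coalescent and random recursive trees. Abraham and
Delmas then treated uniform binary trees \cite{ad1} and stable
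Galton-Watson trees \cite{ad2}, and Pitters \cite{pit} treated
preferential attachment trees. Our aim is to simplify the proof of the
main result of \cite{ad1}.

\subsection{Pruning of a uniform binary tree}

For $p,q>0$, let $\beta(p,q)=\int_0^1u^{p-1}(1-u)^{q-1}\,du$. We use
only one property of this function, which follows from an integration
by parts:
\begin{equation}\label{eq:beta}
\beta(p+1,q)=\frac{p}{p+q}\,\beta(p,q)
\quad\text{and}\quad
\beta(p,q+1)=\frac{q}{p+q}\,\beta(p,q).
\end{equation}

Let $S$ be a set with $b\ge 1$ elements. A \emph{tree on $S$} is a
rooted ordered tree in which the root has one child, every other vertex
has two children (an inner vertex) or none (a leaf), and the leaves are
labelled bijectively by $S$. It has $b-1$ inner vertices and $2b-1$
edges. We denote by $T_S$ a uniform random tree on $S$.

The pruning starts from a uniform tree on the $n$ singletons
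$\{1\},\ldots,\{n\}$. When the current tree has $b\ge 2$ leaves, we wait
for an exponential time with parameter:
\begin{equation}\label{eq:clock}
r_b=(b-1)\,\beta\left(\tfrac12,b-\tfrac12\right),
\end{equation}
and we pick an inner vertex uniformly, these choices being independent.
Everything above this vertex is erased, and the vertex becomes a leaf
labelled by the union of the erased labels. We stop when one leaf is
left. The labels present at time $t$ form a partition $\Pi^{[n]}(t)$ of
$\{1,\ldots,n\}$.

\begin{theo}[{\cite[Theorem 1.1]{ad1}}]\label{thm:main}
For every $n\geq 1$, the process $(\Pi^{[n]}(t),t\ge0)$ has the law of
the restriction to $\{1,\ldots,n\}$ of the $\beta(3/2,1/2)$-coalescent,
that is, of the $\Lambda$-coalescent with:
\begin{equation}\label{eq:Lambda}
\Lambda(du)=\sqrt{\frac{u}{1-u}}\;du.
\end{equation}
\end{theo}

Following \cite{gm,ad1}, we analyse the first cut and iterate. In
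\cite{ad1}, the rates of the first cut are computed by counting grafted
trees with the Catalan numbers, which are then turned into Gamma
functions by the duplication formula. A second count shows that the
pruned tree is uniform. The same grafting count gives the probability of
a clade in phylogenetics, see \cite[Theorem 3]{ztw}, and the proof in
\cite{pit} is also enumerative.

Here the rates and the uniformity come from one identity, in which
neither side is evaluated. We observe that the cutting rate
$r_b/(b-1)$ of a vertex is the value of \eqref{eq:rates} at the usually
excluded index $k=1$. For a group of one leaf there is then nothing to
prove, and we enlarge the group one leaf at a time. The leaf is added by
R\'emy's classical insertion \cite{r}, of which we need a single step.

\subsection{Pruning of a stable Galton-Watson tree}

The argument is not tied to binary trees. Let $\alpha\in[1/2,1)$.
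Consider a Galton-Watson tree with offspring generating function
$g(z)=z+\alpha(1-z)^{1/\alpha}$, conditioned to have $n$ leaves, and
label the leaves uniformly. Prune it as above in discrete time, with the
following rule: in a tree with $b$ leaves, an inner vertex with $c$
children is picked with probability $(c-1)/(b-1)$.

\begin{theo}[{\cite[Theorem 1.1]{ad2}}]\label{thm:stable}
The successive partitions have the law of the jump chain of the
restriction to $\{1,\ldots,n\}$ of the $\Lambda$-coalescent with
$\Lambda(du)=u^\alpha(1-u)^{-\alpha}\,du$.
\end{theo}

The proof in \cite{ad2} takes several lemmas, including a generating
function computation of the mean degree of the root and a separate
evaluation of $\lambda_b$. Our induction needs neither, once R\'emy's
insertion is replaced by Marchal's \cite{m}.

Section \ref{sec:binary} contains the whole proof of Theorem
\ref{thm:main}. Section \ref{sec:stable} adapts it to Theorem
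\ref{thm:stable}.

\section{The $\beta(3/2,1/2)$-coalescent by induction}\label{sec:binary}

For the measure \eqref{eq:Lambda}, formula \eqref{eq:rates} reads:
\[
\lambda_{b,k}=\beta\left(k-\tfrac12,\,b-k+\tfrac12\right).
\]
We use this notation for all $1\le k\le b$, so that
$r_b=(b-1)\lambda_{b,1}$.

For a nonempty $A\subset S$, let $S/A$ be the set $S$ with the elements
of $A$ replaced by one label $*$. Given trees $T$ on $S$ and $\bt$ on
$S/A$, we write $T/A=\bt$ if $T$ is obtained from $\bt$ by replacing the
edge that ends at $*$ with a tree on $A$. We call the latter the
\emph{$A$-part} of $T$. When $A$ has at least two elements, $T/A=\bt$
says that cutting $T$ at some inner vertex, necessarily unique, merges
exactly the labels of $A$ and leaves the tree $\bt$.

\begin{prop}\label{prop:key}
Let $A\subset S$ have $k\geq 1$ elements and let $S$ have $b$ elements.
For every tree $\bt$ on $S/A$, we have:
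\begin{equation}\label{eq:key}
\lambda_{b,1}\;\P(T_S/A=\bt)=\lambda_{b,k}\;\P(T_{S/A}=\bt).
\end{equation}
\end{prop}

\begin{proof}
For $k=1$, passing to the quotient only renames a leaf, and the two
sides are the same. It is therefore enough to check that both sides are
multiplied by the same factor when a new label $x$ is added to $A$ and
to $S$. This operation changes neither $S/A$ nor $\bt$.

Choose uniformly one of the $2b-1$ edges of $T_S$ and one of its two
sides, and attach there, in the middle of the edge, a new leaf $x$. The
result is uniform on $S\cup\{x\}$, because each tree on $S\cup\{x\}$
arises in exactly one way: deleting $x$ recovers the old tree, the edge
and the side.

The new tree consists of $\bt$ with a tree on $A\cup\{x\}$ at $*$ if and
only if $T_S/A=\bt$ and the chosen edge is one of the $2k-1$ edges of
the $A$-part. So the probability on the left of \eqref{eq:key} is
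multiplied by $(2k-1)/(2b-1)$. By \eqref{eq:beta}, we have
$\lambda_{b+1,1}/\lambda_{b,1}=(2b-1)/(2b)$ and
$\lambda_{b+1,k+1}/\lambda_{b,k}=(2k-1)/(2b)$. The two factors thus
agree:
\[
\frac{2b-1}{2b}\cdot\frac{2k-1}{2b-1}=\frac{2k-1}{2b}\cdot\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be a partition of $\{1,\ldots,n\}$ into $b$ blocks. We show by
induction on $b$ that the pruning of $T_S$ gives the coalescent started
from $S$. This is clear for $b=1$. For $b\ge2$, let $\tau$ be the time
of the first cut. If $A\subset S$ is a group of $k\ge2$ blocks, and $*$
stands for their union, then \eqref{eq:key} gives for $s\geq 0$:
\begin{equation}\label{eq:first}
\begin{split}
\P(\tau>s,\text{ the cut merges $A$ and leaves $\bt$})
&=\expp{-r_bs}\;\frac{\P(T_S/A=\bt)}{b-1}\\
&=\expp{-r_bs}\;\frac{\lambda_{b,k}}{r_b}\;\P(T_{S/A}=\bt).
\end{split}
\end{equation}
Summing over $\bt$ and $A$ at $s=0$, we get $r_b=\lambda_b$. Hence the
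time and the group of the first merger have the same joint law as in the
coalescent. Given these, \eqref{eq:first} shows that the remaining tree
is uniform on $S/A$, and the induction hypothesis applies to it.
\end{proof}

\begin{rem}
The two arguments of $\beta$ in $\lambda_{b,k}$ are half the numbers of
edges of the $A$-part and of $\bt$. For $b=k=2$, these trees have three
edges and one edge, which accounts for the parameters $(3/2,1/2)$.
\end{rem}

\section{The $\beta(1+\alpha,1-\alpha)$-coalescent}\label{sec:stable}

In this section, inner vertices may have any number $c\ge2$ of children.
We keep an extra edge below each tree, and we forget the order of the
children, which plays no part in the pruning. The notation $T/A$ is
unchanged, $T_S$ is now the conditioned Galton-Watson tree labelled by
$S$, and for $1\le k\le b$:
\[
\lambda_{b,k}=\beta(k-1+\alpha,\,b-k+1-\alpha).
\]

We first recall Marchal's insertion \cite{m} and why it works. Let $c_v$
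be the number of children of an inner vertex $v$. A tree $\bt$ on $S$
has $\prod_vc_v!$ orderings, so $\P(T_S=\bt)$ is proportional to
$\prod_vg^{(c_v)}(0)$. As $\sum_v(c_v-1)=b-1$, it is also proportional
to:
\[
w(\bt)=\prod_v\alpha^{c_v-1}g^{(c_v)}(0)
=\prod_v\Big((1-\alpha)\prod_{j=2}^{c_v-1}(j\alpha-1)\Big).
\]
Call the edges and the inner vertices \emph{sites}. Give weight
$1-\alpha$ to each edge and $c_v\alpha-1$ to each inner vertex $v$. With
$i$ inner vertices, the total weight is
$(1-\alpha)(b+i)+\alpha(b+i-1)-i=b-\alpha$. Attach a new leaf $x$ at a
site chosen proportionally to its weight. This multiplies $w$ by the
weight of the site, and deleting $x$ recovers the tree and the site. The
insertion therefore turns $T_S$ into $T_{S\cup\{x\}}$.

On the event $\{T_S/A=\bt\}$, set $h=1$ if $k=1$. If $k\geq2$, set
$h=\alpha(c-1)/(1-\alpha)$, where $c$ is the number of children of the
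lowest inner vertex of the $A$-part.

\begin{prop}\label{prop:stable}
With $A$, $S$, $k$, $b$ and $\bt$ as in Proposition \ref{prop:key}, we
have:
\begin{equation}\label{eq:key2}
\lambda_{b,1}\;\E\left[h\,\ind_{\{T_S/A=\bt\}}\right]
=\lambda_{b,k}\;\P(T_{S/A}=\bt).
\end{equation}
\end{prop}

\begin{proof}
The case $k=1$ is again trivial, and we add a label $x$ to $A$ and $S$.
The event in \eqref{eq:key2} holds after the insertion if and only if it
held before and the chosen site lies in the $A$-part. Let $h_e$ be the
value of $h$ after an insertion at such a site $e$. We claim that:
\begin{equation}\label{eq:drift}
\sum_{e\text{ in the $A$-part}}\mathrm{weight}(e)\,h_e=(k-1+\alpha)\,h.
\end{equation}
If $k=1$, there is one site and both sides equal $\alpha$. If $k\ge2$,
the sites have total weight $k-\alpha$, and only two of them can change
$c$. The lowest edge resets it to $2$, and the lowest inner vertex
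raises it by $1$. Since:
\[
(1-\alpha)(2-c)+(c\alpha-1)=(2\alpha-1)(c-1),
\]
the sum in \eqref{eq:drift} is $(k-\alpha)h+(2\alpha-1)h$, as claimed.

The expectation in \eqref{eq:key2} is thus multiplied by
$(k-1+\alpha)/(b-\alpha)$. By \eqref{eq:beta}, $\lambda_{b,1}$ is
multiplied by $(b-\alpha)/b$ and $\lambda_{b,k}$ by $(k-1+\alpha)/b$, so
the equality is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $b\geq k\geq2$ and set $r_b=\alpha(b-1)\lambda_{b,1}/(1-\alpha)$. By
\eqref{eq:key2}, the first cut of $T_S$ merges $A$ and leaves $\bt$ with
probability:
\[
\E\left[\frac{c-1}{b-1}\,\ind_{\{T_S/A=\bt\}}\right]
=\frac{\lambda_{b,k}}{r_b}\;\P(T_{S/A}=\bt).
\]
Summing over $\bt$ and $A$ gives $r_b=\lambda_b$. So the group $A$ is
merged with probability $\lambda_{b,k}/\lambda_b$, and the remaining
tree is then distributed as $T_{S/A}$. We conclude by induction on $b$.
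\end{proof}

\begin{thebibliography}{10}

\bibitem{ad1}
R.~Abraham and J.-F. Delmas.
A construction of a $\beta$-coalescent via the pruning of binary trees.
\emph{J. Appl. Probab.}, 50(3):772--790, 2013. arXiv:1206.5629.

\bibitem{ad2}
R.~Abraham and J.-F. Delmas.
$\beta$-coalescents and stable Galton-Watson trees.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 12(1):451--476, 2015.
arXiv:1303.6882.

\bibitem{b}
N.~Berestycki.
\emph{Recent progress in coalescent theory}.
Ensaios Matem\'aticos 16, Sociedade Brasileira de Matem\'atica, 2009.

\bibitem{gm}
C.~Goldschmidt and J.~B. Martin.
Random recursive trees and the Bolthausen-Sznitman coalescent.
\emph{Electron. J. Probab.}, 10:718--745, 2005.

\bibitem{m}
P.~Marchal.
A note on the fragmentation of a stable tree.
In \emph{Fifth Colloquium on Mathematics and Computer Science},
Discrete Math. Theor. Comput. Sci. Proc. AI, 2008.

\bibitem{p}
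J.~Pitman.
Coalescents with multiple collisions.
\emph{Ann. Probab.}, 27(4):1870--1902, 1999.

\bibitem{pit}
H.~H. Pitters.
Lifting linear preferential attachment trees yields the arcsine
coalescent. arXiv:1611.05517, 2016.

\bibitem{r}
J.-L. R\'emy.
Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires et son
application \`a leur g\'en\'eration al\'eatoire.
\emph{RAIRO Inform. Th\'eor.}, 19(2):179--195, 1985.

\bibitem{s}
S.~Sagitov.
The general coalescent with asynchronous mergers of ancestral lines.
\emph{J. Appl. Probab.}, 36(4):1116--1125, 1999.

\bibitem{ztw}
S.~Zhu, C.~Than and T.~Wu.
Clades and clans: a comparison study of two evolutionary models.
\emph{J. Math. Biol.}, 71:99--124, 2015. arXiv:1407.3880.

\end{thebibliography}

\end{document}
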